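\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp exponent in the mass-critical inverse Strichartz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a solution of the linear Schr\"odinger equation on $\R^d$ with unit mass and diagonal Strichartz norm $\eps$ has correlation at least $c_\delta\eps^{d+2+\delta}$ with some wavepacket, for every $\delta>0$. The number $d+2$ cannot be lowered, even for the free particle, and in one dimension we may take $\delta=0$. The potential may be any sum of a bounded function and a function with bounded spatial Hessian.
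\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the bubble produced by the inverse Strichartz theorem at $L^2$ regularity. Throughout,
\[
p=\tfrac{2(d+2)}{d}.
\]
Solutions of $i\partial_tu=-\frac12\Delta u$ on $\R^d$ obey $\|u\|_{L^p_{t,x}}\lesssim\|u(0)\|_{L^2}$. If $\|u(0)\|_2\le A$ and $\|u\|_{p}\ge\eps$, then at some time and some scale $u$ concentrates on a single cell of phase space. Results of this type go back to \cite{Bourgain,MVV,MerleVega,CarlesKeraani,BegoutVargas}, and they lead to the profile decompositions used for the mass-critical NLS; see \cite{KV}.

Jao, Killip, and Visan \cite{JKV} proved such a theorem on the line in the presence of a smooth subquadratic potential. They assumed some regularity in time and decay of $\partial_x^3V$. Jao \cite{Jao} dropped these two assumptions and treated higher dimensions by extending Tao's bilinear restriction theorem \cite{Tao03}. His potentials have bounded derivatives of orders $2$ through some $N(d)$. Bilinear estimates for flows with $C^{1,1}$ coefficients were later obtained by Schippa and Tataru \cite{ST}.

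In \cite{JKV,Jao} the bubble has size $\eps(\eps/A)^\beta$ for an unspecified $\beta$. The best value of $\beta$ does not seem to have been found even for the free particle, where the argument in \cite{KV} gives $\beta=d^2+3d+1$. Wang and Zhang \cite{WZ} studied a related question in one dimension for the wavepackets of a single scale. We show that the threshold is $\beta=d+1$.

\subsection{The setup}
Let $H(t)=-\frac12\Delta+V(t,x)$, where $V=V_1+V_2$ with $V_1,V_2$ real and measurable, and
\begin{equation}\label{e:V}
\|\nabla_x^2V_1\|_{L^\infty_{t,x}}+\|V_1\|_{L^\infty_{t,x}(|x|\le1)}+\|V_2\|_{L^\infty_{t,x}}\le\Lambda.
\end{equation}
We write $U_V(t,s)$ for the propagator. For $\lambda>0$ and $z=(x_0,\xi_0)\in T^*\R^d$, set
\[
S_\lambda f(x)=\lambda^{-d/2}f(x/\lambda),\qquad \pi(z)f(x)=e^{i(x-x_0)\cdot\xi_0}f(x-x_0).
\]
Fix a nonzero Schwartz function $\psi$ and define
\[
\sigma(u)=\sup_{z\in T^*\R^d,\ 0<\lambda\le1,\ |t|\le1/2}|\langle u(t),\pi(z)S_\lambda\psi\rangle|.
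\]

\begin{thm}\label{t:main}
Assume \eqref{e:V}. Let $d\ge1$ and $\beta>d+1$, or let $d=1$ and $\beta=2$. If $u=U_V(t,0)f$ satisfies $\|f\|_2\le A$ and $\|u\|_{L^p([-\frac12,\frac12]\times\R^d)}\ge\eps>0$, then
\[
\sigma(u)\ge c\,\eps\,(\eps/A)^\beta,
\]
where $c>0$ depends only on $d$, $\beta$, $\Lambda$, and $\psi$.
\end{thm}

Equivalently, $\|u\|_p\lesssim\sigma(u)^\theta\|f\|_2^{1-\theta}$ with $\theta=1/(1+\beta)$. The profile extracted in \cite[Corollary 1.2]{JKV} inherits the same lower bound. We also have the following consequences.

\begin{cor}\label{c:mixed}
Let $p\le q<\infty$ and $\frac2q+\frac dr=\frac d2$. Let $0<\theta<\frac2{dq}$, with $\theta=\frac2{dq}$ allowed when $d=1$. Then
\begin{equation}\label{e:mixed}
\|u\|_{L^q_tL^r_x([-\frac12,\frac12]\times\R^d)}\lesssim\sigma(u)^\theta\|f\|_2^{1-\theta}.
\end{equation}
If $V=0$, this also holds on $\R\times\R^d$, with the supremum taken over all $t\in\R$ and $\lambda>0$.
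\end{cor}

\begin{proof}
Use $\|u\|_{L^q_tL^r_x}\le\|u\|_p^{p/q}\|u\|_{L^\infty_tL^2_x}^{1-p/q}$. For the last statement, rescale $[-T,T]$ to $[-\frac12,\frac12]$ and let $T\to\infty$.
\end{proof}

\begin{thm}\label{t:sharp}
For $V=0$, the estimate \eqref{e:mixed} fails whenever $\theta>\frac2{dq}$. In particular, Theorem~\ref{t:main} fails for every $\beta<d+1$.
\end{thm}

Thus in one dimension, the setting of \cite{JKV}, the inverse theorem holds exactly when $\beta\ge2$. For $d\ge2$ we do not decide the single remaining value $\beta=d+1$. A remark in Section~\ref{s:sharp} describes one obstacle.

\subsection{Ideas of proof}
Normalize the mass to $1$ and write $\|u\|_p^2=\int W|u|^2$, where $\nu=W^{(d+2)/2}dx\,dt$ is a probability measure. Call a wavepacket \emph{heavy} if its tube has $\nu$-measure greater than $\sigma=\sigma(u)$. The other wavepackets contribute about $\sigma^{2/(d+2)}$, which is the bound we want. For the free particle with compact frequency support, this is a weighted estimate of Carbery, Iliopoulou, and Wang \cite{CIW}. We prove a version for our operators by the iteration used for refined decoupling in \cite{GIOW} (see \cite{ILX} for variable coefficients). We then remove its dependence on the frequency range.

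Heavy wavepackets are decomposed again on shorter time intervals. The danger is that the same mass is counted on many intervals. However, two points of spacetime essentially determine a tube, so only about $\sigma^{-2}$ tubes are heavy at two separated times. Each of them carries mass $O(\sigma^2)$. The mass on heavy tubes therefore stays bounded from one scale to the next. Splitting tubes in this way is the two-ends idea of Wolff \cite{Wolff} and Tao \cite{Tao03}, which Wang and Wu \cite{WangWu} combined with refined decoupling. To keep the number of scales under control we use the inverse Hardy--Littlewood--Sobolev lemma of \cite{JKV}, followed by a sparse selection modelled on \cite{Tao99}. The exponent $d+2$ is the same as the Schatten exponent in the Strichartz inequality for orthonormal systems \cite{FLLS}.

The endpoint in one dimension has a separate, elementary proof. It combines an interaction identity of the kind used by Planchon and Vega \cite{PV} with a broad--narrow argument in the spirit of \cite{BG}.

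Section~\ref{s:prelim} sets up notation. Sections~\ref{s:scales}--\ref{s:dec} treat $\beta>d+1$, Section~\ref{s:1d} treats the endpoint, and Section~\ref{s:sharp} proves Theorem~\ref{t:sharp}.

\section{Preliminaries}\label{s:prelim}

\subsection{The propagator}
We use the following theorem of Fujiwara \cite{Fuj79,Fuj80}. Suppose $V_0$ is real, measurable, smooth in $x$, and bounded for $|x|\le1$, and that $\partial_x^\alpha V_0\in L^\infty_{t,x}$ for all $|\alpha|\ge2$. Then there is a unitary propagator $U(t,s)$, which preserves the Schwartz class and satisfies
\begin{equation}\label{e:disp}
\|U(t,s)\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}
\end{equation}
for $|t-s|\le\delta_0$. The constants depend only on the assumed bounds.

Given \eqref{e:V}, let $V_0$ be the convolution of $V_1$ in $x$ with an even mollifier. Then Fujiwara's theorem applies to $V_0$, and $V-V_0$ is bounded. So $U_V$ is defined by Duhamel's formula, and we may regard $(V-V_0)u$ as a forcing term. Cut $[-\frac12,\frac12]$ into $O(1)$ short intervals, rescale each to $[0,1]$, and rename the rescaled $V_0$ as $V$. This reduces Theorem~\ref{t:main} to the following setting, which is in force through Section~\ref{s:1d}.
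\begin{itemize}
\item $V$ is smooth in $x$ and $\|\nabla_x^2V\|_\infty\le\gamma$, where $\gamma=\gamma(d)$ is small. Its propagator $U$ satisfies \eqref{e:disp} on $[0,1]$. We set $V=0$ for other times.
\item $u\in C([0,1];L^2)$ solves $(i\partial_t-H)u=G$, and $\|u\|_{L^\infty_tL^2_x}+\|G\|_{L^\infty_tL^2_x}\le1$.
\item $\sigma$ is the supremum of $|\langle u(t),\pi(z)S_\lambda\psi\rangle|$ over all $z$, $0<\lambda\le1$, and $t\in[0,1]$.
\end{itemize}
We must show that
\begin{equation}\label{e:goal}
\|u\|_{L^p([0,1]\times\R^d)}\lesssim\sigma^\theta
\end{equation}
for $\theta<\frac1{d+2}$, and for $\theta=\frac13$ when $d=1$. By \eqref{e:disp} and Duhamel's formula, $u$ obeys the non-endpoint Strichartz estimates \cite{KT}. We may therefore assume that $\sigma$ is small. Also $\sigma>0$ unless $u=0$, by \eqref{e:window} below.

\subsection{Bicharacteristics}
Let $z^t=(x^t,\xi^t)$ solve $\dot x=\xi$, $\dot\xi=-\nabla V(t,x)$ with $z^0=z$. The flow preserves Lebesgue measure. Write $(X^t,\Xi^t)=z_1^t-z_2^t$. For $s,t\in[-1,2]$, Gronwall's inequality gives
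\begin{equation}\label{e:flow}
|X^t-X^s-(t-s)\Xi^s|+|t-s|\,|\Xi^t-\Xi^s|\lesssim\gamma|t-s|^2\bigl(|X^s|+|t-s|\,|\Xi^s|\bigr).
\end{equation}
Hence $|z_1^t-z_2^t|\sim|z_1-z_2|$ and $|t-s|\,|\Xi^s|\lesssim|X^s|+|X^t|$. For the tubes
\[
T_z(r)=\{(t,x):t\in[-1,2],\ |x-x^t|\le r\}
\]
it follows that
\begin{gather}
|\{z:(s,y),(t,y')\in T_z(r)\}|\lesssim\bigl(r^2/|t-s|\bigr)^d,\label{e:twopoints}\\
|T_z(r)\cap T_{z'}(r)|\lesssim r^{d+1}/|z-z'|.\label{e:transv}
\end{gather}

Let $\Gamma_z(t)=e^{i\alpha(t,z)}\pi(z^t)$, where $\alpha(t,z)=\int_0^t\bigl[\frac12|\xi^s|^2-V(s,x^s)\bigr]ds$. As in \cite{JKV}, differentiation yields the Galilean identity
\begin{equation}\label{e:gal}
(i\partial_t-H)\Gamma_z=\Gamma_z\bigl(i\partial_t+\tfrac12\Delta-V^z\bigr),
\end{equation}
where $V^z(t,y)=V(t,x^t+y)-V(t,x^t)-y\cdot\nabla V(t,x^t)=O(|y|^2)$.

\subsection{Phase space transforms}
Any Schwartz function $\chi$ is an absolutely convergent superposition of the functions $\pi(z)\psi$. Consequently
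\begin{equation}\label{e:window}
|\langle u(t),\pi(z)S_\lambda\chi\rangle|\lesssim\sigma\qquad(0<\lambda\le1),
\end{equation}
uniformly for $\chi$ in bounded subsets of the Schwartz class. By Plancherel in $\eta$ and Cauchy--Schwarz in $y$, we also have
\begin{equation}\label{e:bessel}
\Bigl\|\iint b(y,\eta)e^{i(x-y)\cdot\eta}g(x,y)\,dy\,d\eta\Bigr\|_{L^2_x}\lesssim\|b\|_2\,\sup_x\|g(x,\cdot)\|_2.
\end{equation}

We use a simple wavepacket parametrix; compare \cite{KochTataru}. Fix a Schwartz function $\varphi$ with $\hat\varphi$ supported in the unit ball and $\|\varphi\|_2=(2\pi)^{-d/2}$. Put $\varphi^t=e^{it\Delta/2}\varphi$. For an interval $I=[t_I,t_I+\lambda^2]\subset[0,1]$ and $t\in I$, define
\[
\varphi_z^I(t)=\Gamma_z(t)S_\lambda\varphi^{(t-t_I)/\lambda^2},\qquad(\cA_I(t)g)(z)=\langle g,\varphi^I_z(t)\rangle.
\]
Since the flow preserves measure, $\cA_I(t)$ is an isometry from $L^2(\R^d)$ into $L^2(T^*\R^d)$. By \eqref{e:gal},
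\[
(i\partial_t-H)\varphi_z^I=-V^z(t,x-x^t)\varphi_z^I.
\]
Changing variables to $(y,\eta)=z^t$ and applying \eqref{e:bessel} or its adjoint, we find that for $t\in I$,
\begin{equation}\label{e:param}
\|(i\partial_t-H)\cA_I^*b\|_2\lesssim\|\partial_tb\|_2+\|b\|_2,\qquad
\|\partial_t(\cA_Iv)\|_2\lesssim\|(i\partial_t-H)v\|_2+\|v\|_2.
\end{equation}
In particular, the coefficients $c_I(t)=\cA_I(t)u(t)$ satisfy
\begin{equation}\label{e:coef}
\|c_I(t)\|_2\le1,\qquad\|\partial_tc_I(t)\|_2\lesssim1,\qquad\|c_I(t)\|_\infty\lesssim\sigma.
\end{equation}
We abbreviate $\cE=\cA_{[0,1]}^*$. Thus $\cE b(t)=\int b(z)\Gamma_z(t)\varphi^t\,dz$, and we use this formula for all $t\in[-1,2]$.

\section{Locating the length scales}\label{s:scales}

The first step attaches a time interval to each substantial part of the Strichartz norm. It is a variant of \cite[Proposition 3.1]{JKV}. We use the inverse HLS lemma of \cite[Section 3]{JKV} in the following form: if $g\ge0$, $\|g\|_{L^{p'}(\R)}\le1$, and $\||t|^{-2/p}*g\|_p\ge\eta$, then some interval $J$ satisfies $\int_Jg\gtrsim\eta^C|J|^{1/p}$. Here and below, constants $C$ in exponents depend only on $d$.

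\begin{lma}\label{l:scale}
Let $\eta$ be small, and suppose $\|u\|_{L^p(Z)}\ge\eta$ for some $Z\subset[0,1]\times\R^d$. Then there are an interval $J\subset[0,1]$ and a set $Z'\subset Z\cap(J\times\R^d)$ such that
\[
\|u\|_{L^p(Z')}\ge\eta^C\qquad\text{and}\qquad|u|\le\eta^{-C}|J|^{-d/4}\ \text{ on }Z'.
\]
\end{lma}

\begin{proof}
Let $F=\one_Z|u|^{p-2}u$ and $g(t)=\|F(t)\|_{p'}$, so that $\|g\|_{p'}\lesssim1$. Duhamel's formula and \eqref{e:disp} give
\[
\eta^{2p}\le|\langle u,F\rangle|^2\lesssim\sup_s\Bigl\|\int_s^1U(0,t)F(t)\,dt\Bigr\|_2^2\lesssim\iint\frac{g(t)g(t')}{|t-t'|^{2/p}}\,dt\,dt'.
\]
Hence there is $J\subset[0,1]$ with $\int_Jg\ge\eta^C|J|^{1/p}$.

Put $h=K|J|^{-d/4}$, and choose an admissible pair $(q,r)$ with $r>p$ so close to $p$ that $r/p'\le q$. By H\"older and Strichartz, the part of $F$ where $|u|>h$ contributes at most
\[
h^{-(r-p)/p'}\int_J\|u(t)\|_r^{r/p'}dt\lesssim h^{-(r-p)/p'}|J|^{1-\frac r{p'q}}=K^{-(r-p)/p'}|J|^{1/p}
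\]
to $\int_Jg$. Take $K$ to be a large power of $\eta^{-1}$. Then at least half of $\int_Jg$ comes from $Z'=Z\cap\{t\in J,\ |u|\le h\}$. By H\"older, that part is at most $|J|^{1/p}\|u\|_{L^p(Z')}^{p-1}$.
\end{proof}

\section{A refined weighted estimate}\label{s:weighted}

Set $a=\frac2{d+2}$, so that $a+\frac2p=1$. To a weight $W\ge0$ we associate the measure $\nu_W=W^{1/a}dx\,dt$, and we denote its total mass by $\|\nu_W\|$. We say that $W$ has \emph{height $M$ on $I$} if it is supported in $I\times\R^d$, $W\le M/|I|$, and $\|\nu_W\|\le1$. This notion is invariant under parabolic rescaling.

\begin{prop}\label{p:local}
There is $C_0=C_0(d)\ge1$ with the following property. Let $0<\delta<1$, let $\sigma$ be small depending on $\delta$, and let $W$ have height $M\ge\sigma^{-1}$ on $I\subset[0,1]$. Then there is a set $\Omega\subset T^*\R^d$ with $|\Omega|\le M^{C_0}$ such that, for every $t_*\in I$,
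\[
\int W|u|^2\lesssim_\delta M^{C_0\delta}\sigma^a\Bigl(\|\one_\Omega c_I(t_*)\|_2^2+\|\nu_W\|^2+|I|^2\Bigr)+M^{-1}.
\]
\end{prop}

We deduce the main estimate before proving this.

\begin{proof}[Proof of \eqref{e:goal} for $\theta<\frac1{d+2}$]
Let $\eps=\|u\|_p$; we may assume $\eps\ge\sigma$. Put $W=(|u|/\eps)^{4/d}$. Then $\nu=\nu_W$ is a probability measure, and $\int_ZW|u|^2=\eps^2\nu(Z)$ for every $Z$.

Apply Lemma~\ref{l:scale} repeatedly, each time to the set not yet used. We obtain a number $R_0=\sigma^{-C}$, disjoint sets $Z_1,\dots,Z_m$, and intervals $J_i$ such that
\[
Z_i\subset J_i\times\R^d,\qquad W\le R_0/|J_i|\ \text{ on }Z_i,\qquad\nu(Z_i)\ge R_0^{-1},\qquad\sum_i\nu(Z_i)\ge\tfrac12.
\]
We may take $C\ge1$. Note that $m\le R_0$.

\emph{Selecting sparse clusters.} Define
\[
\rho(J,J')=\frac{\operatorname{diam}(J\cup J')}{\sqrt{|J||J'|}},\qquad Z_i(R)=\bigcup\{Z_{i'}:\rho(J_i,J_{i'})\le R\}.
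\]
Let $D=12C_0+8$ and $R_{l+1}=R_l^D$, and fix a large integer $k$. Since $R_0^{-1}\le\nu(Z_i(R_l))\le1$, each $i$ admits some $l<k$ with
\[
\nu(Z_i(R_{l+1}))\le R_0^{1/k}\nu(Z_i(R_l)).
\]
Fix $l$ so that the indices $i$ with this property have $\sum\nu(Z_i)\ge1/(2k)$. Among them choose a maximal family $\mathcal C$ in which distinct indices satisfy $\rho(J_i,J_{i'})>R_{l+1}$. Writing $R=R_l$, maximality gives
\begin{equation}\label{e:select}
\frac1{2k}\le\sum_{i\in\mathcal C}\nu(Z_i(R^D))\le R_0^{1/k}\sum_{i\in\mathcal C}\nu(Z_i(R)).
\end{equation}

For $i\in\mathcal C$, let $I_i$ be the smallest interval containing every $J_{i'}$ with $\rho(J_i,J_{i'})\le R$. The condition $\rho(J,J')\le R$ implies $\operatorname{diam}(J\cup J')\le R^2\min(|J|,|J'|)$. Hence $|I_i|\le2R^2|J_i|$, and $W\one_{Z_i(R)}$ has height $M=R^6$ on $I_i$. For the same reason, the sets $Z_i(R)$ with $i\in\mathcal C$ are disjoint, and $\rho(I_i,I_{i'})\ge R^{D-3}$ for $i\ne i'$. In particular, intervals $I_i$ whose lengths agree within a factor of $2$ are disjoint, so $\sum|I_i|^2\lesssim1$.

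Proposition~\ref{p:local} and \eqref{e:select} now provide sets $\Omega_i$ such that, for any choice of $t_i\in I_i$,
\begin{equation}\label{e:sum}
\eps^2\lesssim_{k,\delta}R_0^{1/k}M^{C_0\delta}\sigma^a\Bigl(1+\sum_{i\in\mathcal C}\|\one_{\Omega_i}c_{I_i}(t_i)\|_2^2\Bigr).
\end{equation}
Here we absorbed the error terms using $mM^{-1}\le\sigma$.

\emph{Orthogonality.} Choose the times $t_i$ in order of increasing $|I_i|$, with $t_i$ at distance at least $|I_i|/(4m)$ from all earlier choices. Then $\operatorname{diam}(I_i\cup I_{i'})\le9m|t_i-t_{i'}|$ for $i\neq i'$. Let $P_i=\one_{\Omega_i}\cA_{I_i}(t_i)U(t_i,0)$, so that $\|P_i\|\le1$.

We have $\|\varphi_z^I(t)\|_1\lesssim|I|^{d/4}$. By \eqref{e:disp}, the kernel of $P_iP_{i'}^*$ is therefore bounded by
\[
C|t_i-t_{i'}|^{-d/2}(|I_i||I_{i'}|)^{d/4}\lesssim(mR^{3-D})^{d/2}.
\]
This kernel is supported in $\Omega_i\times\Omega_{i'}$. Its Hilbert--Schmidt norm is thus $O(R^{6C_0-(D-4)/2})$, which is at most $1/m$. Hence $\sum_i\|P_ig\|_2^2\le2\|g\|_2^2$ for all $g\in L^2$. Since
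\[
\one_{\Omega_i}c_{I_i}(t_i)=P_iu(0)-\sqrt{-1}\int_0^{t_i}P_iU(0,s)G(s)\,ds,
\]
Minkowski's inequality shows that the sum in \eqref{e:sum} is $O(1)$.

Finally, $R_0=\sigma^{-C}$ and $M\le R_0^{6D^k}$. Taking $k$ large and then $\delta$ small, we get $\eps^2\lesssim\sigma^{2\theta}$ for any given $\theta<a/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:local}}
Put $L=\lceil M^\delta\rceil$. For an interval $J$, let
\[
T_z^J=\{(t,x):t\in J,\ |x-x^t|\le L|J|^{1/2}\}.
\]
We rely on the following estimate, which is proved in the next subsection.

\begin{prop}\label{p:tube}
Let $W$ have height $M$ on $J$, with $M$ large, and let $\kappa\ge M^{-(d+2)}$. Suppose $b\in L^2(T^*\R^d)$ vanishes wherever $\nu_W(T^J_z)>\kappa$. Then
\[
\int W|\cA_J^*b|^2\lesssim_\delta M^\delta\kappa^a\|b\|_2^2.
\]
\end{prop}

By Minkowski's inequality, $b$ may also depend on $t$. In that case $\|b\|_2$ is replaced by $\|b(t_*)\|_2+\int_J\|\partial_tb\|_2\,dt$, for any $t_*\in J$.

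Write $\nu=\nu_W$ and $\nu(J)=\nu(J\times\R^d)$. A quantity is \emph{negligible} if it is $O_{B,\delta}(L^{-B})$ for every $B$. Let $\mathcal I_j$ be the partition of $I$ into $L^j$ equal intervals. For $J\in\mathcal I_j$ and $t\in J$, define
\[
H_J=\{z:\nu(T^J_z)>\sigma\},\qquad u_J(t)=\cA_J(t)^*\one_{H_J}c_J(t),\qquad\mu_J=\sup_{t\in J}\|\one_{H_J}c_J(t)\|_2.
\]
The height bound gives $\nu(T^J_z)\lesssim M^{1/a}L^{d-j}$. So there is $j_0=O(1/\delta)$ such that $H_J$ is empty for all $J\in\mathcal I_{j_0}$. The total number of intervals in generations $j\le j_0$ is a bounded power of $L$, so negligible errors may be summed over them.

\emph{Step 1: the top interval.} Let $\kappa_0=M^{-(d+2)}$ and $\Omega=\{z:\nu(T^I_z)>\kappa_0\}$, which contains $H_I$. The part of $T^I_z$ lying over a time interval of length $\tau|I|$ has $\nu$-measure $O(M^{1/a}L^d\tau)$. Take $\tau=c\kappa_0M^{-1/a}L^{-d}$ with $c$ small. Then for $z\in\Omega$, the pairs of points of $T^I_z$ whose times differ by at least $\tau|I|$ have $\nu\otimes\nu$-measure at least $\kappa_0^2/2$. Integrating in $z$ and using \eqref{e:twopoints}, we get
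\[
|\Omega|\lesssim\kappa_0^{-2}(L^2/\tau)^d,
\]
so $|\Omega|\le M^{C_0}$. Now $u-u_I=\cA_I^*\one_{\Omega^c}c_I+\cA_I^*\one_{\Omega\setminus H_I}c_I$. Proposition~\ref{p:tube}, applied with $\kappa=\kappa_0$ and with $\kappa=\sigma$, and \eqref{e:coef} give
\begin{equation}\label{e:top}
\int W|u-u_I|^2\lesssim M^{-1}+M^\delta\sigma^a\bigl(\|\one_\Omega c_I(t_*)\|_2^2+|I|^2\bigr).
\end{equation}
Moreover, $\mu_I\lesssim\|\one_\Omega c_I(t_*)\|_2+|I|$.

\emph{Step 2: heavy tubes are nested.} Let $J'\in\mathcal I_{j+1}$ be a child of $J\in\mathcal I_j$, and set
\[
H_{J,J'}=\{z:\nu(T^J_z\cap(J'\times\R^d))>\sigma\}\subset H_J.
\]
We claim that for $t\in J'$,
\begin{equation}\label{e:nest}
\bigl\|\one_{H_{J'}}\cA_{J'}(t)\cA_J(t)^*\one_{H_{J,J'}^c}\bigr\|_{L^2\to L^2}\quad\text{is negligible.}
\end{equation}
Write $\lambda=|J|^{1/2}$ and $\lambda'=\lambda L^{-1/2}$. The kernel $\langle\varphi^J_z(t),\varphi^{J'}_{z'}(t)\rangle$ vanishes unless $|\xi^t-\xi'^t|\le2/\lambda'$, and it is $O_B\bigl((1+|x^t-x'^t|/\lambda)^{-B}\bigr)$. Suppose it is nonzero and $|x^t-x'^t|\le L\lambda/4$. Then \eqref{e:flow} gives $|x^s-x'^s|\le L\lambda/2$ for all $s\in J'$, so $T^{J'}_{z'}\subset T^J_z$. This is impossible when $z'\in H_{J'}$ and $z\notin H_{J,J'}$. Only pairs with $|x^t-x'^t|>L\lambda/4$ remain, and Schur's test proves \eqref{e:nest}.

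\emph{Step 3: the mass on heavy tubes.} By \eqref{e:nest} and \eqref{e:coef},
\[
\mu_{J'}\le\|\one_{H_{J,J'}}c_J(t_J)\|_2+O(|J|)+\text{negligible}.
\]
Any $n$ children of $J$ include at least $n-2$ ordered pairs that are distinct and not adjacent. Hence
\[
\sum_{J'}\one_{H_{J,J'}}\le2\cdot\one_{H_J}+\sum_{J',J''}\one_{H_{J,J'}\cap H_{J,J''}},
\]
where the last sum runs over such pairs. These are at distance at least $|J|/L$. So Chebyshev's inequality and \eqref{e:twopoints} give
\[
|H_{J,J'}\cap H_{J,J''}|\lesssim\sigma^{-2}L^{3d}\nu(J')\nu(J'').
\]
The bound $|c_J|\lesssim\sigma$ cancels the factor $\sigma^{-2}$, and we obtain
\[
\sum_{J'}\mu_{J'}^2\lesssim\mu_J^2+L^{3d}\nu(J)^2+L|J|^2+\text{negligible}.
\]
Iterating at most $j_0$ times, we conclude that for $j\le j_0$,
\begin{equation}\label{e:pack}
\sum_{J\in\mathcal I_j}\mu_J^2\lesssim_\delta\mu_I^2+L^{3d}\bigl(\|\nu\|^2+|I|^2\bigr)+\text{negligible}.
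\end{equation}

\emph{Step 4: telescoping.} On a child $J'$ of $J$ we have
\[
u_J-u_{J'}=\cA_{J'}^*\one_{H_{J'}^c}\cA_{J'}u_J-\cA_{J'}^*\one_{H_{J'}}\cA_{J'}\cA_J^*\one_{H_J^c}c_J.
\]
The last term is negligible in $L^\infty_tL^2_x$ by \eqref{e:nest}. Its contribution is then negligible too, because $W\le M/|I|$. In the first term, $b=\one_{H_{J'}^c}\cA_{J'}u_J$ satisfies $\|b\|_2\le\mu_J$. It also satisfies $\|\partial_tb\|_2\lesssim1$, by \eqref{e:coef} and both parts of \eqref{e:param}. Proposition~\ref{p:tube} on $J'$ therefore gives
\[
\int_{J'\times\R^d}W|u_J-u_{J'}|^2\lesssim M^\delta\sigma^a\bigl(\mu_J^2+|J|^2\bigr)+\text{negligible}.
\]
Recall that $u_J=0$ for $J\in\mathcal I_{j_0}$. Summing over the $L$ children of each $J$ and over the $j_0$ generations, and using \eqref{e:pack}, we get
\[
\int W|u_I|^2\lesssim_\delta M^\delta L^{3d+1}\sigma^a\bigl(\mu_I^2+\|\nu\|^2+|I|^2\bigr)+M^{-1}.
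\]
Together with Step 1, this proves Proposition~\ref{p:local}.\qed

\subsection{Proof of Proposition~\ref{p:tube}}
Rescaling $J$ to $[0,1]$ only decreases $\|\nabla_x^2V\|_\infty$. It changes the wavepackets by a measure-preserving relabelling and by constant phases. So we may assume $J=[0,1]$ and $\cA_J^*=\cE$. Since $W$ is bounded, we may also assume that $b$ has compact support.

The next lemma is the analogue for our operators of the main inequality of \cite{CIW}. Its proof occupies Section~\ref{s:dec}.

\begin{lma}\label{l:dec}
Let $\delta>0$, $N\ge1$, and $\kappa\ge1/N$. Let $W$ be supported in $[0,1]\times\R^d$ with $\|\nu_W\|\le1$. Suppose $b$ is supported in a cube of side $N$ and vanishes wherever $\nu_W(T_z(N^\delta))>\kappa$. Then
\[
\int W|\cE b|^2\lesssim_\delta N^\delta\kappa^a\|b\|_2^2.
\]
\end{lma}

Choose a power of two $N$ with $M^{40/a}\le N<2M^{40/a}$. For a dyadic cube $\omega\subset T^*\R^d$, write $v_\omega=\cE(\one_\omega b)$. A Whitney decomposition expresses $\int W|\cE b|^2$ as a sum of terms $\int Wv_\omega\overline{v_{\omega'}}$ of two kinds:
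\begin{enumerate}
\item $\omega$ and $\omega'$ have side $N$ and their closures meet;
\item $\omega$ and $\omega'$ have the same side $n\ge N$ and are at distance $\sim n$.
\end{enumerate}
Each cube occurs in $O(1)$ pairs. By Cauchy--Schwarz and Lemma~\ref{l:dec}, applied with $a\delta/80$ in place of $\delta$, the terms of the first kind sum to $O(M^\delta\kappa^a\|b\|_2^2)$.

Fix a pair of the second kind and put $r=n^{a/16}$. Start with $E=\emptyset$. As long as some $z\in\omega$ satisfies $\nu_W(T_z(r)\setminus E)>n^{-1/2}$, add $T_z(r)$ to $E$. This stops after at most $n^{1/2}$ steps. By \eqref{e:transv}, every $z'\in\omega'$ then satisfies
\[
\nu_W(T_{z'}(r)\cap E)\le Cn^{1/2}M^{1/a}r^{d+1}n^{-1}\le n^{-1/4}.
\]
Thus Lemma~\ref{l:dec} applies, with $\kappa=n^{-1/4}$ and $\delta=a/16$, to $W\one_{E^c}$ on $\omega$ and to $W\one_E$ on $\omega'$:
\[
\int_{E^c}W|v_\omega|^2\lesssim n^{-a/8}\|\one_\omega b\|_2^2,\qquad\int_EW|v_{\omega'}|^2\lesssim n^{-a/8}\|\one_{\omega'}b\|_2^2.
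\]
On each of $E$ and $E^c$, apply Cauchy--Schwarz and estimate the remaining factor using $W\le M$. This gives
\[
\Bigl|\int Wv_\omega\overline{v_{\omega'}}\Bigr|\lesssim M^{1/2}n^{-a/16}\|\one_\omega b\|_2\|\one_{\omega'}b\|_2.
\]
The terms of the second kind therefore sum to $O(M^{1/2}N^{-a/16}\|b\|_2^2)$. Since $M^{1/2}N^{-a/16}\le M^{-2}\le\kappa^a$, the proof is complete.\qed

\section{Proof of Lemma~\ref{l:dec}}\label{s:dec}

We use the decoupling theorem of Bourgain and Demeter \cite{BD} in the following rescaled form. Let $|\xi_i|\lesssim n$, and suppose the balls $B(\xi_i,Cn^{1/2})$ have bounded overlap. If $g_i$ has spacetime Fourier support in $\{|\xi-\xi_i|\le Cn^{1/2},\ |\tau+\frac12|\xi|^2|\le Cn\}$, then for every $\delta'>0$,
\begin{equation}\label{e:BD}
\Bigl\|\sum g_i\Bigr\|_{L^p(\R^{1+d})}^2\lesssim_{\delta'}n^{\delta'}\sum\|g_i\|_{L^p(\R^{1+d})}^2.
\end{equation}

Fix an integer $k$, large depending on $\delta$. For $N$ bounded in terms of $k$, the lemma follows from the inequalities of H\"older and Bernstein, because $\kappa\ge1/N$. Otherwise choose an integer $L$ with $N\le L^{2^k}\le2N$. In this section an error is negligible if it is $O_{B,k}(L^{-B})\|b\|_2$ for every $B$. Such errors are harmless, again because $\kappa\ge1/N$.

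Call $(W,b)$ \emph{admissible at radius $r$} if $\|\nu_W\|\le1$ and $\nu_W(T_z(r))\le\kappa$ whenever $b(z)\ne0$. Let $C_1=C_1(d)$ be large.

\begin{lma}\label{l:step}
Let $\omega$ be a cube of side $n=L^{2^j}$, where $1\le j\le k$, and cut it into cubes $\omega'$ of side $n^{1/2}$. Suppose $b$ is supported in $\omega$, $W$ is supported in $[-\frac12,\frac32]\times\R^d$, and $(W,b)$ is admissible at radius $r\ge C_1L$. Then there are weights $W_{\omega'}$ such that $(W_{\omega'},\one_{\omega'}b)$ is admissible at radius $r-C_1L$ and
\[
\int W|\cE b|^2\le L^C\sum_{\omega'}\int W_{\omega'}|\cE(\one_{\omega'}b)|^2+L^C\kappa^a\|b\|_2^2.
\]
The time support of $W_{\omega'}$ lies within $2/L$ of that of $W$.
\end{lma}

This implies Lemma~\ref{l:dec}, as follows. We may take $N$ so large that $N^\delta\ge(k+1)C_1L$ and $2k/L\le\frac12$. Applying Lemma~\ref{l:step} $k$ times costs a factor $L^{Ck}$. It leaves pairs $(W,b)$ that are admissible at radius $C_1L$, with $b$ supported in a cube of side $L$.

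For such a pair, pick $z_0$ with $b(z_0)\ne0$. Outside $T_{z_0}(C_1L)$, the function $\cE b$ is negligible in $L^p$. Inside, H\"older and Bernstein give $\int W|\cE b|^2\le\kappa^a\|\cE b\|_p^2\le L^C\kappa^a\|b\|_2^2$. The total loss is $L^{C(k+1)}$, and this is $O(N^\delta)$ once $k$ is large.

\begin{proof}[Proof of Lemma~\ref{l:step}]
Write $\nu=\nu_W$, $v=\cE b$, and $v_{\omega'}=\cE(\one_{\omega'}b)$. Let $z_\omega$ be the center of $\omega$. Tile spacetime by the boxes
\[
Q=\{(t,x):s\le t<s+n^{-1},\ x-x_\omega^t\in y+[0,1)^d\},\qquad s\in n^{-1}\mathbf Z,\ y\in\mathbf Z^d.
\]
The function $v$ is negligible in $L^p$ on the union of the boxes with $|y|>Cn$. Discard these boxes and those with $\nu(Q)=0$. Then $O(n^{d+1})$ boxes remain, and H\"older's inequality gives
\begin{equation}\label{e:holder}
\int W|v|^2\le\sum_Q\nu(Q)^a\|v\|_{L^p(Q)}^2+\text{negligible}.
\end{equation}

For each $Q$, let $z_Q$ be the bicharacteristic with $z_Q^s=z_\omega^s+(y,0)$. For every $z\in\omega$ we have $|\xi^t-\xi_Q^t|\lesssim n$. Hence $x^t-x_Q^t$ varies by $O(1)$ over $[s,s+n^{-1}]$, and by $O(L)$ over $J^*=\{|t-s|\le L/n\}$. Put
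\[
Q^*=\{t\in J^*,\ |x-x_Q^t|\le L\},\qquad\Omega_Q=\{z\in\omega:|x^s-x_Q^s|\le CL\}.
\]
Here $C$ is chosen so that $|x^t-x_Q^t|\ge2L$ on $J^*$ for $z\in\omega\setminus\Omega_Q$. Such $z$ contribute negligibly on $Q^*$. Note that $Q\subset Q^*$ and that the sets $Q^*$ overlap $O(L^{d+1})$ times.

\emph{Local decoupling.} We claim that
\begin{equation}\label{e:localdec}
\|v\|_{L^p(Q)}^2\lesssim L\sum_{\omega'}\|v_{\omega'}\|_{L^p(Q^*)}^2+L^7n^{-2}\|\one_{\Omega_Q}b\|_2^2+\text{negligible}.
\end{equation}
For $b'$ supported in $\Omega_Q$, let $\tilde v=\Gamma_{z_Q}^{-1}\cE b'$. By \eqref{e:gal},
\[
(i\partial_t+\tfrac12\Delta)\tilde v=V^{z_Q}\tilde v+\Gamma_{z_Q}^{-1}(i\partial_t-H)\cE b'.
\]
During $J^*$, the wavepackets composing $\tilde v$ are centered in $\{|x|\lesssim L\}$. So \eqref{e:bessel} bounds the $L^2_x$ norm of the right side by $CL^2\|b'\|_2$. Let $w[b']$ be the free solution that agrees with $\tilde v$ at time $s$. The free Strichartz estimate gives
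\begin{equation}\label{e:approx}
\|\tilde v-w[b']\|_{L^p(J^*\times\R^d)}\lesssim L^3n^{-1}\|b'\|_2.
\end{equation}

The function $w_{\omega'}=w[\one_{\omega'\cap\Omega_Q}b]$ has spatial frequencies in a ball of radius $O(n^{1/2})$ contained in $B(0,Cn)$. These balls have bounded overlap. Indeed, if $z,z'\in\Omega_Q$ and $|\xi^s-\xi'^s|\lesssim n^{1/2}$, then $|z-z'|\lesssim n^{1/2}+L\lesssim n^{1/2}$.

Let $\chi_0$ be a Schwartz function with compact Fourier support such that $|\chi_0|\ge1$ on a large fixed ball. Apply \eqref{e:BD}, with $\delta'=2^{-k-1}$, to the functions $\chi_0(n(t-s),x)\,w_{\omega'}$. In the coordinates $(t,x-x_Q^t)$, the cutoff has modulus at least $1$ on $Q$ and is $O_B(L^{-B})$ outside $Q^*$. In those coordinates we therefore have
\[
\Bigl\|\sum_{\omega'}w_{\omega'}\Bigr\|_{L^p(Q)}^2\lesssim L\sum_{\omega'}\|w_{\omega'}\|_{L^p(Q^*)}^2+\text{negligible}.
\]
Using \eqref{e:approx} on both sides gives \eqref{e:localdec}.

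\emph{Summation.} Insert \eqref{e:localdec} into \eqref{e:holder}. A given $z$ belongs to $O(nL^d)$ of the sets $\Omega_Q$, and the corresponding boxes lie in $T_z(C_1L)$. Hence
\[
n^{-2}\sum_Q\nu(Q)^a\|\one_{\Omega_Q}b\|_2^2\lesssim L^d\kappa^a\|b\|_2^2,
\]
which is acceptable.

For the main term, duality provides weights $W_{Q,\omega'}$ supported in $Q^*$ with $\int W_{Q,\omega'}^{1/a}\le1$ and $\|v_{\omega'}\|_{L^p(Q^*)}^2=\int W_{Q,\omega'}|v_{\omega'}|^2$. Set
\[
W_{\omega'}=L^{-C}\sum_Q\nu(Q)^aW_{Q,\omega'}.
\]
By the overlap bound, for $C$ large we have $W_{\omega'}^{1/a}\le\sum_Q\nu(Q)W_{Q,\omega'}^{1/a}$. So $\|\nu_{W_{\omega'}}\|\le1$. Finally, if $z\in\omega$ and $Q^*$ meets $T_z(r-C_1L)$, then $Q\subset T_z(r)$. Hence $\nu_{W_{\omega'}}(T_z(r-C_1L))\le\nu(T_z(r))$, as required.
\end{proof}

\section{The endpoint in one dimension}\label{s:1d}

Let $d=1$. We prove $\int|u|^6\lesssim\sigma^2$, which is \eqref{e:goal} with $\theta=\frac13$. Put $c=c_{[0,1]}$. For $S\subset T^*\R$, let $u_S(t)=\cE(t)\one_Sc(t)$.

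\begin{lma}\label{l:sup}
If $n\ge1$ and $S$ is an axis-parallel rectangle with sides at most $3n$, then $|u_S|\lesssim n^{1/2}\sigma$.
\end{lma}

\begin{proof}
Let $E_y=\{\eta:(y,\eta)=z^t\text{ for some }z\in S\}$. Then
\[
u_S(t,x)=\int\varphi^t(x-y)\int_{E_y}\langle u(t),\pi(y,\eta)\varphi^t\rangle e^{i(x-y)\eta}\,d\eta\,dy.
\]
It suffices to bound the inner integral by $Cn^{1/2}\sigma$. Fix $y$. By \eqref{e:flow}, both coordinates of $z$ are monotone functions of $\eta$, and the second is bi-Lipschitz. So $E_y$ is an interval of length $O(n)$.

Decompose $\one_{E_y}$ into a bounded function supported on a set of measure $O(1)$ and smooth bumps $m((\eta-\eta_0)/\mu)$. We can do this with $O(1)$ bumps for each dyadic $1\le\mu\lesssim n$, and with $m$ in a bounded subset of $C_c^\infty$. The first piece contributes $O(\sigma)$ by \eqref{e:window}. A bump contributes
\[
\mu^{1/2}\langle u(t),\pi(x,\eta_0)S_{1/\mu}\chi\rangle,\qquad\chi(s)=\varphi^t(x-y+s/\mu)\int\overline{m(\eta)}\,e^{is\eta}\,d\eta.
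\]
The functions $\chi$ form a bounded set in the Schwartz class, so this is $O(\mu^{1/2}\sigma)$. Now sum over $\mu$.
\end{proof}

Fix a large power of two $n_0$. Write $\omega\sim\omega'$ if $\omega,\omega'$ are dyadic squares with the same side $n\ge n_0$ and $n\le\operatorname{dist}(\omega,\omega')\le10n$.

\begin{lma}\label{l:bil}
If $\omega\sim\omega'$ have side $n$, and $b,b'$ are supported in $\omega,\omega'$ respectively, then
\[
n\,\|\cE b\cdot\cE b'\|_{L^2([0,1]\times\R)}^2\lesssim\|b\|_2^2\|b'\|_2^2.
\]
\end{lma}

\begin{proof}
Let $v=\cE b$ and $v'=\cE b'$. For $z\in\omega$ and $z'\in\omega'$, the vector $z'^t-z^t$ has length $\sim n$ and time derivative $O(n)$. Cut the two squares and the time interval into $O(1)$ pieces. We may then assume that one coordinate of this vector has a fixed sign and size $\gtrsim n$ for all $z,z',t$.

Suppose it is the position coordinate. Then at each point either $|v|\lesssim n^{-1}\|b\|_2$ or $|v'|\lesssim n^{-1}\|b'\|_2$, and the claim follows.

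Otherwise, after possibly exchanging $v$ and $v'$, the function $g=\bar vv'$ has spatial Fourier support in $\{\xi\gtrsim n\}$. Since $V$ is real, \eqref{e:param} gives
\[
\partial_t|v|^2+\partial_x\operatorname{Im}(\bar v\,\partial_xv)=O_{L^1_x}(\|b\|_2^2),
\]
and likewise for $v'$. Therefore
\[
\frac d{dt}\iint_{x<y}|v(x)|^2|v'(y)|^2\,dx\,dy=\operatorname{Im}\int\bar g\,\partial_xg\,dx+O(\|b\|_2^2\|b'\|_2^2).
\]
The first term on the right is $\gtrsim n\|g(t)\|_2^2$. The double integral lies between $0$ and $\|b\|_2^2\|b'\|_2^2$. Integrating in time proves the lemma.
\end{proof}

Define
\[
B(t,x)=\sum_{n\ge n_0}\ \sum_{\omega\sim\omega'\text{ of side }n}n\,|u_\omega u_{\omega'}|^2.
\]
Any pair $(z,z')$ lies in $O(1)$ of the products $\omega\times\omega'$. Write $c(t)=c(0)+\int_0^t\partial_sc\,ds$ in each factor. Then Minkowski's inequality, Lemma~\ref{l:bil}, and \eqref{e:coef} give
\begin{equation}\label{e:B}
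\int_0^1\!\!\int_\R B\,dx\,dt\lesssim1.
\end{equation}

Fix $(t,x)$. Let $N_n$ be the supremum of $|u_S(t,x)|$ over rectangles $S$ made of at most $3\times3$ dyadic squares of side $n$. A rectangle $S$ competing for $N_{2n}$ consists of at most $6\times6$ squares of side $n$. Let $\omega$ be the one for which $|u_\omega(t,x)|$ is largest. The squares of $S$ whose closures meet that of $\omega$ form a rectangle competing for $N_n$. Every other square $\omega'$ satisfies $\omega\sim\omega'$, so $|u_{\omega'}|^4\le|u_\omega u_{\omega'}|^2\le B/n$. Hence
\[
N_{2n}\le N_n+36\,(B/n)^{1/4}.
\]
Also $u_{[-n,n)^2}\to u$ in $L^2_{t,x}$ as $n\to\infty$. Summing the recursion and using Lemma~\ref{l:sup}, we find that almost everywhere
\[
|u|\lesssim n^{1/2}\sigma+(B/n)^{1/4}\qquad\text{for all dyadic }n\ge n_0.
\]
Optimizing in $n$ gives $|u|\lesssim\sigma+\sigma^{1/3}B^{1/6}$, and so $|u|^6\lesssim\sigma^4|u|^2+\sigma^2B$. By \eqref{e:B}, $\int|u|^6\lesssim\sigma^2$. This completes the proof of Theorem~\ref{t:main}.\qed

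\section{Optimality of the exponent}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $\phi\in C_c^\infty((0,1)^d)$ with $\|\phi\|_2=1$, and a large integer $R$. Let
\[
f=\sum_{k\in\mathbf Z^d\cap[0,R)^d}\pm\,\phi(\cdot-k),\qquad u=e^{it\Delta/2}f,
\]
with independent random signs. Then $\|f\|_2=R^{d/2}$. For $|t|\le R$ we have
\[
\|xu(t)\|_2\le\|xf\|_2+R\|\nabla f\|_2\lesssim R\|f\|_2.
\]
So half of the mass stays in a ball of radius $O(R)$, and H\"older's inequality gives
\begin{equation}\label{e:lower}
\|u\|_{L^q_tL^r_x([-R,R]\times\R^d)}\gtrsim R^{1/q+d/r}=R^{-1/q}\|f\|_2.
\end{equation}

Consider $\Phi=\langle u(t),\pi(z)S_\lambda\psi\rangle$ for $|t|\le R$ and $\lambda\le(2R)^{1/2}$. If $\lambda\le R^{-2}$, then $|\Phi|\lesssim\lambda^{d/2}\|u\|_\infty\lesssim1$. If $\lambda\ge R^{-2}$ and $|z|\ge R^{d+3}$, the bounds on $\|xu\|_2$ and $\|\nabla u\|_2$ give $|\Phi|\lesssim1$. In the remaining region, $\Phi$ is Lipschitz in $(t,\lambda,z)$ with constant $R^{O(1)}$. It therefore suffices to control $\Phi$ at $R^{O(1)}$ points that do not depend on the signs.

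At each such point, $\Phi$ is a random sum $\sum\pm b_k$ with $\sum|b_k|^2\le\|\psi\|_2^2$, by Bessel's inequality. Hoeffding's inequality and a union bound yield signs for which
\[
\sup|\Phi|\lesssim(\log R)^{1/2}=R^{-d/2}(\log R)^{1/2}\|f\|_2.
\]
Rescale $[-R,R]$ to $[-\frac12,\frac12]$ and compare with \eqref{e:lower}. Letting $R\to\infty$, we see that \eqref{e:mixed} forces $\theta\le\frac2{dq}$. For $q=p$ this reads $\theta\le\frac1{d+2}$, that is, $\beta\ge d+1$.
\end{proof}

\begin{rmk}
The endpoint $\beta=d+1$ for $d\ge2$ is tied to lossless estimates on tori. Take $d=4$, so that $p=3$, and write $x=(x',x'')\in\R^2\times\R^2$. Let
\[
v(t,x')=\sum_{k\in\mathbf Z^2,\,|k|\le N}b_ke^{i(k\cdot x'-t|k|^2/2)},\quad|b_k|\le1,\qquad f(x)=v(0,x')\chi(x'/N)\chi(x''),
\]
where $\chi\in C_c^\infty$ equals $1$ on a large ball. Then $\|f\|_2\lesssim N^2$. A wavepacket of scale $\lambda\le1$ has $L^1$ norm $O(\lambda^2)$ and interacts with essentially $O(\lambda^{-2})$ of the frequencies $k$, so $\sigma(u)\lesssim1$. The endpoint estimate would then give $\|v\|_{L^3([-\frac12,\frac12]\times\mathbf T^2)}\lesssim N$, with no factor $N^\delta$. This is a special case of the $\Lambda(3)$ property of the lattice paraboloid in $\mathbf Z^3$ (compare \cite{Lewko}), and we know of no proof of it.
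\end{rmk}

\end{document}
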